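\documentclass{lmcs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd,xspace,hyperref}

\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}\xspace}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Gam}{\mathcal{G}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\can}[1]{\langle #1\rangle}
\newcommand{\co}[1]{\overline{#1}}

\begin{document}

\title[Arithmetic $\mu$-Calculi over Stochastic Games]{Satisfiability in Arithmetic $\mu$-Calculi\texorpdfstring{\\}{} over Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hausmann and Schr\"oder, a coalgebraic $\mu$-calculus is decidable in exponential time whenever its one-step logic is, under a strict measure of input size. This criterion covers probabilistic systems as well as games. We study how far it extends to their combination, concurrent stochastic games, in which agents randomize independently. The one-step problem then asks for a finite game in which coalitions have prescribed powers, and there is no a priori bound on the number of actions. We prove a representation theorem: up to arbitrarily small error, the coalition values of finite games are characterized by quantitative versions of Pauly's playability conditions and one further inequality, which comes from the existence of Nash equilibria. An exact version of this theorem shows that satisfiability is \ExpTime-complete, for any number of agents, if every modality imposes a single non-strict linear inequality. In contrast, satisfiability is undecidable, even without fixpoints or nested modalities, if modalities may impose a disjunction of probability thresholds and there are two agents, or a conjunction of thresholds and there are three. The reduction is from contractibility of loops, and both numbers of agents are optimal.
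\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fixpoint logics are used to specify systems with many kinds of branching, among them probabilistic choice and interaction between agents. The coalgebraic $\mu$-calculus~\cite{CKP11} treats these logics uniformly. Hausmann and Schr\"oder~\cite{HS24} have reduced its satisfiability problem to that of the \emph{one-step logic}, which has neither fixpoints nor nested modalities: an exponential-time procedure for the latter yields one for the former. Their criterion applies to the alternating-time $\mu$-calculus~\cite{AHK02}, and it applies to Markov chains even when modalities impose polynomial inequalities on probabilities.

The standard model that has both agents and probabilities is the \emph{concurrent stochastic game}. In each state, the agents choose mixed actions simultaneously, and their choices determine a distribution over successor states. Such games underlie probabilistic ATL~\cite{CL07}, the probabilistic alternating-time $\mu$-calculus PAMC~\cite{SZC19,ZSC24}, and the model checker PRISM-games~\cite{KNPS21}. Their one-step problem is of a different nature than that of Markov chains. One has to design a finite game in which certain coalitions can enforce certain outcomes and others cannot. The usual small-model arguments bound the number of outcomes, but they do not bound the number of actions, since deleting an action of one agent may give new powers to the others. Even decidability is thus in question. An \ExpTime bound has been stated for PAMC~\cite{SZC19,ZSC24}, whose definition has all agents randomize independently. However, Brice et al.~\cite{BHM26} point out that the proofs given for PAMC implicitly allow the members of a coalition to randomize jointly. The two readings have different satisfiable formulae (Example~\ref{ex:gap}).

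In the present paper, we work with independent randomization and finite action sets. Our first result describes the powers that coalitions can have. Let $N$ be the set of agents, and let $v_C(u)$ be the largest expected payoff that the coalition~$C$ can secure under the payoff function~$u$. Then
\[
 v_{N\setminus J}\Big(\sum_{j\in J}u_j\Big)\ \le\ \sum_{j\in J}v_{N\setminus\{j\}}(u_j)\qquad(J\subseteq N).
\]
This follows from Nash's theorem, and for two agents it includes the minimax theorem. We show that it is the \emph{only} law that has to be added to the quantitative forms of Pauly's conditions~\cite{Pau02}: every family of functions that satisfies them all is a limit of value functions of finite games (Theorem~\ref{thm:representation}). This is derived from an exact criterion for the existence of a game that meets finitely many convex constraints (Theorem~\ref{thm:realizability}).

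Our second result classifies satisfiability according to the number~$n$ of agents and the objectives that a modality may impose on next-step probabilities. Objectives are built from non-strict linear inequalities, as in multi-objective verification~\cite{CFK13}.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
objectives & $n=1$ & $n=2$ & $n\ge 3$\\
\hline
single inequalities & \ExpTime & \ExpTime & \ExpTime\\
conjunctions & \ExpTime & \ExpTime & undecidable\\
disjunctions, or arbitrary & \ExpTime & undecidable & undecidable\\
\hline
\end{tabular}
\end{center}
All exponential bounds are tight. The undecidable cases are $\Sigma^0_1$-complete, and are so already for fixpoint-free formulae of modal depth one whose objectives combine at most six plain thresholds. Hence it is the one-step problem itself that becomes undecidable, although the logic has neither integer variables nor non-linear arithmetic.

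The first row extends to strict inequalities with one exception, which we leave open: formulae over four or more agents in which two different coalitions of size $n-1$ have strict objectives (Theorem~\ref{thm:strict}). In particular, we obtain the \ExpTime bound under independent randomization for all of PAMC with up to three agents, and for PAMC with non-strict thresholds and any number of agents.

\paragraph{Overview of the material}
In Section~\ref{sec:prelims}, we present the logic as a coalgebraic $\mu$-calculus and rephrase one-step satisfiability as realizability of a set of \emph{demands} by a game form. Section~\ref{sec:realizability} solves this problem for convex demands, and Section~\ref{sec:representation} derives the representation theorem. The upper complexity bounds follow in Section~\ref{sec:exptime}. In Section~\ref{sec:undecidable}, we show that non-convex demands can express that a loop in a simplicial complex is contractible.

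\paragraph{Related Work}
For pure strategies, the powers of coalitions have been characterized by Moulin and Peleg~\cite{MP82} and by Pauly~\cite{Pau02}, with a correction for infinite outcome sets by Goranko et al.~\cite{GJT13}. The device of letting agents announce which of their powers they wish to use, which appears in Lemma~\ref{lem:locality}, comes from this line of work. Naumov and Ros~\cite{NR19} axiomatize a probabilistic coalition logic with pure strategies. Independently randomizing teams go back to von Stengel and Koller~\cite{vSK97}, and it is known that they can be much weaker than correlated ones~\cite{BCDG17,SV19}. Lemma~\ref{lem:passwords} exploits this effect for several teams at once. For at most two agents and single inequalities, the distinction is immaterial, and we claim no novelty for these cases. Brice et al.~\cite{BHM26} study the solution of given games, and model checking, under independent randomization.

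Satisfiability of PCTL is undecidable~\cite{CK25}, and so is the existence of deterministic strategies for multiple objectives in a given stochastic game~\cite{CFK13}. Both results concern probabilities of unbounded runs, whereas our formulae look one step ahead. The idea of encoding contractibility by constraints on the three sides of a triangle is due to work on wait-free computability by Gafni and Koutsoupias~\cite{GK99} and Herlihy and Rajsbaum~\cite{HR97}. We combine it with a variant of the quadratic scoring rule~\cite{Bri50}. All reasoning about fixpoints is delegated to~\cite{HS24}.

\section{The \texorpdfstring{$\mu$}{mu}-Calculus of Stochastic Games}\label{sec:prelims}

\emph{We fix a set $N=\{1,\dots,n\}$ of agents, $n\ge1$.} A \emph{coalition} is a subset $C\subseteq N$, and we put $\co C=N\setminus C$. We write $\Dist U$ for the set of finitely supported, real-valued probability distributions on~$U$. If $U$ is finite, we regard $\Dist U$ as a simplex in~$\Real^U$, with the relative topology.

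\paragraph{Game forms}
A \emph{game form} over~$U$ is a map $g\colon A_1\times\dots\times A_n\to\Dist U$, where the \emph{action sets}~$A_i$ are finite and non-empty. A \emph{strategy} of agent~$i$ is an element $x_i\in\Dist A_i$. A strategy of a coalition~$C$ is a tuple $x_C=(x_i)_{i\in C}$, and a \emph{profile} is a strategy of~$N$. The \emph{outcome} of a profile~$x$ is
\[
 g(x)=\sum_{a\in A_1\times\dots\times A_n}x_1(a_1)\cdots x_n(a_n)\,g(a)\ \in\ \Dist U.
\]
It is affine in each~$x_i$. Let $\Gam U$ be the set of game forms over~$U$ whose action sets are initial segments of the natural numbers; names of actions will play no role. Postcomposition with image measures makes $\Gam$ a set functor. Given a set $\At$ of atoms, a \emph{concurrent stochastic game} is a coalgebra for $F=\Gam\times\Pow(\At)$. That is, it assigns to each state a game form over the set of states, and a set of atoms.

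\paragraph{Syntax and semantics}
A \emph{linear objective} is an inequality $c_1X_1+\dots+c_kX_k\ge p$ with rational $p$ and rational $c_l\ge0$, written in binary. It is a \emph{threshold} if it has the form $X_l\ge p$. An \emph{objective} is a positive Boolean combination~$S$ of linear objectives, which we identify with the upwards closed subset of $[0,1]^k$ that it defines. It is \emph{conjunctive} if it uses only~$\land$, and \emph{disjunctive} if it uses only~$\lor$. Formulae are given by
\[
 \phi::=\bot\mid\top\mid a\mid\neg a\mid Z\mid\phi\land\phi\mid\phi\lor\phi\mid
 \can C_S(\phi_1,\dots,\phi_k)\mid[C]_S(\phi_1,\dots,\phi_k)\mid\mu Z.\,\phi\mid\nu Z.\,\phi,
\]
where $a\in\At$ and $Z$ is a fixpoint variable. For $Y_1,\dots,Y_k\subseteq U$, we put
\[
 \sem{\can C_S}_U(Y_1,\dots,Y_k)=\{(g,Q)\in FU\mid\exists x_C.\,\forall x_{\co C}.\,
 (g(x)(Y_1),\dots,g(x)(Y_k))\in S\},
\]
and $[C]_S$ is the dual of $\can C_S$. These operations are monotone because $S$ is upwards closed. They are natural in~$U$ because they depend only on the probabilities of the~$Y_l$. We thus have an instance of the coalgebraic $\mu$-calculus. In particular, a state satisfies a modal formula if its image under the coalgebra map belongs to the lifting of the extensions of the arguments, and negation of closed formulae is definable.

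We often write arguments into the objective, as in $\can C(\Pr(\phi)\ge\frac12\lor\Pr(\psi)\ge\frac13)$. For closed~$\phi$, we let $\Pr(\phi)\le p$ abbreviate $\Pr(\neg\phi)\ge1-p$.

\begin{exa}[Threshold modalities]
The formula $\nu Z.\,\mathsf{safe}\land\can{\{1,2\}}(\Pr(Z)\ge0.9)$ describes the largest set of safe states in which agents $1$ and~$2$, without a common source of randomness, can keep the next state with probability at least~$0.9$. Formulae whose objectives are single thresholds make up the fragment of PAMC generated by the modalities $\langle\!\langle C\rangle\!\rangle^{\ge p}$ and their duals.
\end{exa}

\paragraph{One-step satisfiability}
A \emph{one-step pair} $(\gamma,\Theta)$ over a finite set~$V$ of variables consists of a set $\Theta\subseteq\Pow(V)$ and a finite set~$\gamma$ of modalities applied to variables, in which every variable occurs exactly once. Atoms and their negations count as nullary modalities. A variable $b$ denotes $\{\theta\in\Theta\mid b\in\theta\}$, and the pair is \emph{satisfiable} if some element of $F\Theta$ satisfies all members of~$\gamma$. The \emph{strict one-step satisfiability problem} is to decide this, with input size taken to be the length $\size(\gamma)$ of~$\gamma$. Note that $|\Theta|\le2^{\size(\gamma)}$.

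\begin{thmC}[{\cite[Corollary~5.6 and Theorem~6.5]{HS24}}]\label{thm:hs}
Consider a set of modalities that is closed under duals and interpreted by monotone predicate liftings for a set functor. Every satisfiable formula of the associated $\mu$-calculus has a model with finitely many states. If the strict one-step satisfiability problem is in \ExpTime, then so is satisfiability in the $\mu$-calculus.
\end{thmC}

\paragraph{Demands}
Let $O$ be a finite non-empty set.

\begin{defi}[Demands]
A \emph{demand} over~$O$ has a \emph{team} $T\subseteq N$ and a \emph{target} $H\subseteq\Dist O$, and is either a \emph{guarantee} or a \emph{response}. A game form $g$ over~$O$ \emph{realizes}
\begin{itemize}
\item the guarantee $(T,H)$ if $\exists x_T.\,\forall x_{\co T}.\,g(x)\in H$, in which case we call $x_T$ a \emph{witness};
\item the response $(T,H)$ if $\forall x_{\co T}.\,\exists x_T.\,g(x)\in H$.
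\end{itemize}
The two conditions agree for $T=\emptyset$, and we count demands with empty team as guarantees only. A set of demands is \emph{realizable} if one game form realizes all its members.
\end{defi}

A \emph{half-space} is a set of the form $\{d\in\Dist O\mid f(d)\ge0\}$ (\emph{closed}) or $\{d\in\Dist O\mid f(d)>0\}$ (\emph{open}), with $f$ affine.

Let $(\gamma,\Theta)$ be a one-step pair. It is unsatisfiable if $\Theta=\emptyset$ or if $\gamma$ contains an atom and its negation. Otherwise, take $O=\Theta$ and write $d(b)$ for the probability of the set denoted by~$b$. Translate
\begin{align*}
 \can C_S(b_1,\dots,b_k)&\quad\text{into the guarantee}\quad(C,\{d\mid(d(b_1),\dots,d(b_k))\in S\}),\\
 [C]_S(b_1,\dots,b_k)&\quad\text{into the response}\quad(\co C,\{d\mid(1-d(b_1),\dots,1-d(b_k))\notin S\}).
\end{align*}
By definition, $(\gamma,\Theta)$ is satisfiable iff the resulting set $\Gamma(\gamma,\Theta)$ of demands is realizable. If $S$ is linear, then the first target is a closed half-space and the second is an open one.

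\section{Realizability of Convex Demands}\label{sec:realizability}

We proceed to characterize realizability in the case where all targets are convex and the targets of responses are open. The characterization involves the following subsets.

\begin{defi}[Disjoint and critical sets]
A finite set of demands is \emph{disjoint} if the teams of any two distinct members are disjoint. It is \emph{critical} if it is disjoint and moreover contains at most one response, or contains only responses whose teams are singletons. There is no further condition on its guarantees.
\end{defi}

We begin with necessity. The following selection principle is standard~\cite{Bro68}; we will use it again in Section~\ref{sec:undecidable}.

\begin{lem}[Continuous selection]\label{lem:selection}
Let $Z$ be a compact metric space, let $Y$ be a simplex, and let $W\subseteq Z\times Y$ be open, with all sections $\{y\mid(z,y)\in W\}$ non-empty and convex. Then there is a continuous map $\sigma\colon Z\to Y$ whose graph is contained in~$W$.
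\end{lem}
\begin{proof}
By compactness, there are $y_1,\dots,y_m$ such that the open sets $\{z\mid(z,y_l)\in W\}$ cover~$Z$. Take a subordinate partition of unity $(\pi_l)$ and put $\sigma(z)=\sum_l\pi_l(z)y_l$.
\end{proof}

\begin{lem}[Necessity]\label{lem:necessity}
Let $\Gamma$ be critical and realizable. Suppose that the targets of its responses are all open and convex, or are all half-spaces. Then the targets in~$\Gamma$ have a common point.
\end{lem}
\begin{proof}
Let $g$ realize~$\Gamma$. Fix witnesses for the guarantees, and arbitrary strategies for the agents that are in no team. However the remaining agents play, the outcome lies in the targets of all guarantees. If there is at most one response, we let its team respond and are done.

Otherwise, the responses have the form $(\{j\},H_j)$ for $j\in J$. Put $Z=\prod_{j\in J}\Dist A_j$. If the $H_j$ are open and convex, then Lemma~\ref{lem:selection} gives continuous maps $\sigma_j\colon Z\to\Dist A_j$ such that replacing $z_j$ with $\sigma_j(z)$ in~$z$ yields an outcome in~$H_j$. By Brouwer's theorem, $(\sigma_j)_{j\in J}$ has a fixpoint, whose outcome lies in every~$H_j$. If the $H_j$ are half-spaces, given by affine maps~$f_j$, take a Nash equilibrium~\cite{Nas51} of the finite game among the agents in~$J$ in which $j$ has payoff $f_j\circ g$. There, $j$ does at least as well as with any other response, so again the outcome lies in every~$H_j$.
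\end{proof}

Sufficiency is proved in two steps. The first removes all overlap between teams.

\begin{lem}[Locality]\label{lem:locality}
A finite set $\Gamma$ of demands with convex targets is realizable iff all its disjoint subsets are.
\end{lem}
\begin{proof}
We prove `if'. An \emph{announcement} of agent~$i$ is either a demand in~$\Gamma$ whose team contains~$i$, or a dummy symbol. For a tuple $\ell=(\ell_i)_{i\in N}$ of announcements, let $\Gamma_\ell$ consist of the demands that are announced by all members of their team; this includes the demands with empty team. The set $\Gamma_\ell$ is disjoint, so it is realized by a game form $g_\ell$ with action sets~$A_i^\ell$.

We define a game form~$g$. An action of~$i$ consists of an announcement together with one \emph{component} $a_i^\ell\in A_i^\ell$ for \emph{every} tuple~$\ell$. If the announcements made form the tuple~$\ell$, then the outcome is $g_\ell(a_1^\ell,\dots,a_n^\ell)$.

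Consider a profile~$x$. The event that the announcements form the tuple~$\ell$ is a product of events concerning single agents. If it has positive probability, then conditional on it, the components $a_i^\ell$ are therefore still independent. Their distribution~$x_i^\ell$ depends only on~$x_i$. Thus, $g(x)$ is a convex combination of the outcomes $g_\ell(x^\ell)$.

Now let $(T,H)\in\Gamma$, and let all members of~$T$ announce this demand. Then it belongs to $\Gamma_\ell$ for every~$\ell$ that has positive probability. If it is a guarantee, the members of~$T$ draw their $\ell$-components according to a witness in~$g_\ell$. If it is a response and $x_{\co T}$ is given, they draw them according to a response to $x^\ell_{\co T}$ in~$g_\ell$. In both cases, all the $g_\ell(x^\ell)$ lie in~$H$, and hence so does~$g(x)$.
\end{proof}

In the second step, we show that responding teams with more than one member do not obstruct each other, nor do they obstruct single agents. The reason is that a responding team can agree on a password, while agents that randomize independently can agree only on passwords that are easy to predict.

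\begin{lem}[Passwords]\label{lem:passwords}
Let $\mathcal R$ be a set of pairwise disjoint coalitions of size at least~$2$, and let $\varepsilon>0$. There is a game form over $\mathcal R\cup\{*\}$ such that
\begin{enumerate}
\item every $R\in\mathcal R$ can respond to any strategy of $\co R$ so that $R$ is selected with probability at least $1-\varepsilon$;
\item every agent $j\notin\bigcup\mathcal R$ can respond to any strategy of $\co{\{j\}}$ so that $*$ is selected with probability at least $1-\varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
Pick an integer $h\ge(n+1)/\varepsilon$, put $b=nh$, and take a set of $b+nbh$ \emph{passwords}. An action consists of a password and a \emph{blacklist} of at most $b$ passwords. A coalition $R\in\mathcal R$ is \emph{active} if all its members choose the same password and this password is on nobody's blacklist. If exactly one coalition is active, then it is selected. Otherwise, $*$ is selected.

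Let $T$ be the responding team, so $T\in\mathcal R$ or $T=\{j\}$, and fix $x_{\co T}$. In each $R\in\mathcal R\setminus\{T\}$, pick distinct members $i,i'$. Call a password \emph{heavy for}~$R$ if $i$ chooses it with probability greater than $1/h$. Fewer than $h$ passwords are heavy for~$R$. So the set $B$ of passwords that are heavy for some $R\in\mathcal R\setminus\{T\}$ has at most $b$ elements, and we let all members of~$T$ use $B$ as their blacklist. Writing $w_i$ for the password chosen by~$i$, we obtain by independence that each $R\neq T$ is active with probability at most
\[
 \sum_{w\notin B}\Pr(w_i=w)\Pr(w_{i'}=w)\ \le\ 1/h.
\]
With probability at least $1-n/h$, none of them is active. This proves~(2).

For~(1), note that the agents outside $T$ always blacklist at most $nb$ passwords in total. Among the at least $nbh$ passwords outside~$B$, there is thus one that they blacklist with probability at most~$1/h$. If all members of~$T$ choose it, then $T$ is the only active coalition with probability at least $1-(n+1)/h$.
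\end{proof}

\begin{thm}[Realizability]\label{thm:realizability}
Let $\Gamma$ be a finite set of demands in which all targets are convex and all targets of responses are open. Then $\Gamma$ is realizable iff in every critical subset of\/~$\Gamma$, the targets have a common point.
\end{thm}
\begin{proof}
`Only if' is Lemma~\ref{lem:necessity}. For `if', we can assume by Lemma~\ref{lem:locality} that $\Gamma$ is disjoint. Let $K\subseteq\Dist O$ be the intersection of the targets of the guarantees. Write the responses as $(\{j\},H_j)$ for $j\in J$ and $(R,H_R)$ for $R\in\mathcal R$, where the coalitions in~$\mathcal R$ have size at least~$2$. By assumption, we can pick
\[
 d_*\in K\cap\bigcap_{j\in J}H_j\qquad\text{and}\qquad d_R\in K\cap H_R\quad(R\in\mathcal R).
\]
By openness, there is $\varepsilon>0$ such that every distribution $d\ge(1-\varepsilon)d_*$ lies in all~$H_j$, and every distribution $d\ge(1-\varepsilon)d_R$ lies in~$H_R$. Take the game form of Lemma~\ref{lem:passwords}, with outcome $d_R$ when $R$ is selected and $d_*$ when $*$ is selected. It realizes all responses. It also realizes all guarantees, since all its outcomes lie in the convex set~$K$.
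\end{proof}

\begin{exa}[Independent versus joint randomization]\label{ex:gap}
Let $n=3$ and $0<p\le\frac12$. The formula
\[
 \neg\can{\{1,2\}}(\Pr(a)\ge p)\ \land\ \neg\can{\{3\}}(\Pr(\neg a)\ge p)
\]
gives rise to responses with teams $\{3\}$ and $\{1,2\}$. No critical set contains both, so the formula is satisfiable. If agents $1$ and~$2$ could randomize jointly, it would be unsatisfiable by the minimax theorem. On the other hand,
\[
 \neg\can{\{1,2\}}(\Pr(a)\ge p)\ \land\ \neg\can{\{1,3\}}(\Pr(\neg a)\ge p)
\]
is unsatisfiable: the responses have teams $\{3\}$ and $\{2\}$, and their targets are disjoint.
\end{exa}

\section{A Representation Theorem for Coalition Values}\label{sec:representation}

We next restate the criterion in terms of payoffs. For a game form $g$ over~$O$, a coalition~$C$, and $u\in\Real^O$, the \emph{value} of $u$ for~$C$ is
\[
 v^g_C(u)=\max_{x_C}\ \min_{x_{\co C}}\ g(x)\cdot u.
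\]

\begin{thm}[Representation]\label{thm:representation}
A family of functions $v_C\colon\Real^O\to\Real$, $C\subseteq N$, is the pointwise limit of the value functions of a sequence of game forms over~$O$ iff the following conditions hold.
\begin{enumerate}
\item[\textup{(V1)}] Each $v_C$ is monotone, and $v_C(\lambda u+c)=\lambda v_C(u)+c$ for $\lambda\ge0$ and constants~$c$.
\item[\textup{(V2)}] $v_C(u)+v_D(w)\le v_{C\cup D}(u+w)$ whenever $C\cap D=\emptyset$.
\item[\textup{(V3)}] $v_N(u)=-v_\emptyset(-u)$.
\item[\textup{(V4)}] $v_{N\setminus J}(\sum_{j\in J}u_j)\le\sum_{j\in J}v_{N\setminus\{j\}}(u_j)$ for all $J\subseteq N$.
\end{enumerate}
The convergence is then uniform on bounded sets.
\end{thm}
\begin{proof}
The conditions are preserved under limits, so for necessity it suffices to check them for~$v^g$. Conditions (V1) and (V3) are immediate, and (V2) follows by combining optimal strategies of $C$ and~$D$. For (V4), let $N\setminus J$ play optimally for $\sum_ju_j$. Complete this to a profile~$x$ by a Nash equilibrium of the game in which each $j\in J$ minimizes~$u_j$. Then $x_j$ is a minimizing response to the other strategies, so $g(x)\cdot u_j\le v^g_{N\setminus\{j\}}(u_j)$. Summing over~$j$ gives the claim.

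For sufficiency, note that by (V1), both $v_C$ and $v^g_C$ are $1$-Lipschitz in the maximum norm and determined by their restrictions to $[0,1]^O$. It is therefore enough to find, for $\delta>0$ and finite $U\subseteq[0,1]^O$, a game form $g$ such that $v_C(u)\le v_C^g(u)\le v_C(u)+\delta$ for all $C$ and all $u\in U$. By (V3), this holds if $g$ realizes, for all $u\in U$,
\begin{itemize}
\item the guarantees $(C,\{d\mid d\cdot u\ge v_C(u)\})$ for $C\subseteq N$;
\item the guarantee $(\emptyset,\{d\mid d\cdot(-u)\ge v_\emptyset(-u)\})$;
\item the responses $(R,\{d\mid d\cdot u<v_{\co R}(u)+\delta\})$ for $R\neq\emptyset$.
\end{itemize}
We apply Theorem~\ref{thm:realizability}. Take a critical subset, with guarantees given by teams~$C_i$ and payoffs~$u_i$, and with responses given by teams~$R_t$ and payoffs~$w_t$. Suppose that no $d\in\Dist O$ satisfies all of
\[
 d\cdot u_i\ge v_{C_i}(u_i),\qquad d\cdot w_t\le v_{\co{R_t}}(w_t).
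\]
By the minimax theorem, some non-negative combination of these inequalities then fails at every point of~$O$. That is, there are $\lambda_i,\kappa_t\ge0$ and $\eta>0$ such that
\[
 u\le w+\alpha-\beta-\eta,
\]
where $u=\sum_i\lambda_iu_i$, $w=\sum_t\kappa_tw_t$, $\alpha=\sum_i\lambda_iv_{C_i}(u_i)$, and $\beta=\sum_t\kappa_tv_{\co{R_t}}(w_t)$.

Put $D=N\setminus\bigcup_tR_t$. The $C_i$ are pairwise disjoint subsets of~$D$. So (V1) and (V2), with payoff~$0$ for the rest of~$D$, yield $v_D(u)\ge\alpha$. Moreover, $v_D(w)\le\beta$: by (V1) if there is at most one response, and by (V1) and (V4) if all $R_t$ are singletons. Using (V1) once more, we obtain
\[
 \alpha\le v_D(u)\le v_D(w)+\alpha-\beta-\eta\le\alpha-\eta,
\]
a contradiction.
\end{proof}

\begin{rem}[The role of Nash's theorem]
Conditions (V1)--(V3) are quantitative counterparts of outcome monotonicity (with liveness and safety), superadditivity, and $N$-maximality in Pauly's theorem. Condition (V4) has no counterpart for pure strategies. For $n=2$, $J=N$, and $u_2=-u_1$, it is the non-trivial half of the minimax theorem.

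For $n\ge3$, the instance $J=N$ does not follow from the remaining conditions. To see this, take $O=N$, $v_N(u)=\max u$, $v_{N\setminus\{j\}}(u)=\max_{o\neq j}u(o)$, and $v_C(u)=\min u$ for all other~$C$. Then (V1)--(V3) hold. So does (V4) for $J\neq N$: this is trivial for $|J|\le1$, and otherwise follows by evaluating at some $o\notin J$. But (V4) fails for $J=N$ when $u_j$ is the indicator function of~$j$.
\end{rem}

\section{Satisfiability Checking in Exponential Time}\label{sec:exptime}

All logics in this section are \ExpTime-hard. Indeed, $\can\emptyset(\Pr(\phi)\ge1)$ is the box modality of the serial Kripke frame that has an edge wherever some choice of actions gives positive probability. Every finite serial frame arises in this way, and the modal $\mu$-calculus over such frames is \ExpTime-hard. By Theorem~\ref{thm:hs}, it remains to decide realizability of $\Gamma(\gamma,\Theta)$ in time exponential in $\size(\gamma)$.

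\begin{thm}[Linear objectives]\label{thm:linear}
For every number of agents, satisfiability in the $\mu$-calculus with linear objectives is \ExpTime-complete.
\end{thm}
\begin{proof}
Theorem~\ref{thm:realizability} applies to $\Gamma(\gamma,\Theta)$. There are at most $2^{\size(\gamma)}$ critical subsets. For each of them, we have to check feasibility of a system of strict and non-strict linear inequalities in $|\Theta|$ unknowns. This takes time polynomial in $|\Theta|+\size(\gamma)$.
\end{proof}

\paragraph{Strict inequalities}
We now admit also \emph{strict} linear objectives $c_1X_1+\dots+c_kX_k>p$. Their duals give rise to responses with closed targets. Consider a disjoint set~$\Gamma$ of demands whose targets are half-spaces, and let $K$ be the intersection of the targets of its guarantees. We say that a response, with target defined by the affine map~$f$, is \emph{tight} if $f\le0$ on~$K$.

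\begin{lem}[Half-spaces]\label{lem:tight}
Let $\Gamma$ and $K$ be as above.
\begin{enumerate}
\item Turning a tight response into a guarantee with the same team and target does not affect realizability of\/~$\Gamma$.
\item Suppose that no response is tight. Suppose moreover that all responses have singleton teams, or that at most one response has both a singleton team and a closed target. Then $\Gamma$ is realizable iff $K$ and the targets of the responses with singleton teams have a common point.
\end{enumerate}
\end{lem}
\begin{proof}
(1): A guarantee implies the corresponding response. Conversely, let $g$ realize~$\Gamma$. Replace the action set of each member of a guarantee team with a single action that has the effect of its witness strategy. By disjointness, the resulting game form still realizes~$\Gamma$, and now all outcomes lie in~$K$.

Let $(R,H)$ be tight, with $H$ defined by~$f$. Let all agents outside $R$ play uniformly, and let $x_R$ be a response. The value of~$f$ at the outcome is non-negative. It is also an average, with positive weights, of the non-positive values obtained when $x_R$ is played against the pure choices of~$\co R$. All these values are therefore~$0$, and $H$ is the closed half-space. So $x_R$ is a witness for the guarantee $(R,H)$.

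(2): Necessity is by Lemma~\ref{lem:necessity}. Conversely, let $d$ be a common point. If all responses have singleton teams, then the constant game form with outcome~$d$ realizes~$\Gamma$. Otherwise, at most one of the targets with singleton team is closed. If there is one, move $d$ slightly towards a point of~$K$ that satisfies its inequality strictly; such a point exists since the response is not tight. Now $d\in K$ satisfies the inequalities of all singleton responses strictly. Each of the remaining responses has its inequality satisfied strictly somewhere in~$K$. So Theorem~\ref{thm:realizability} applies after making all response inequalities strict.
\end{proof}

\begin{thm}[Strict objectives]\label{thm:strict}
Satisfiability in the $\mu$-calculus with strict and non-strict linear objectives is \ExpTime-complete for $n\le3$. The same holds for every~$n$ if, among the coalitions of size $n-1$, only one is allowed to have strict objectives.
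\end{thm}
\begin{proof}
By Lemma~\ref{lem:locality}, it suffices to go through the disjoint subsets of $\Gamma(\gamma,\Theta)$. In each, apply Lemma~\ref{lem:tight}(1), updating~$K$, until no response is tight. Then apply Lemma~\ref{lem:tight}(2). This takes polynomially many linear programs per subset.

It remains to check the second hypothesis of Lemma~\ref{lem:tight}(2). If $n\le3$, then a team of size at least~$2$ leaves room for at most one singleton. In the other case, responses with team~$\{j\}$ and closed target come from strict objectives of $N\setminus\{j\}$. They thus exist for only one~$j$, and a disjoint set contains at most one of them.
\end{proof}

\paragraph{Few agents}
We return to non-strict inequalities. For compound objectives, targets need no longer be convex. In two cases, one can nevertheless bound the number of actions.

\begin{thm}[Compound objectives]\label{thm:few}
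Satisfiability is \ExpTime-complete for one agent and arbitrary objectives, and for two agents and conjunctive objectives.
\end{thm}
\begin{proof}
Let $g$ realize $\Gamma(\gamma,\Theta)$. Non-empty finite sets $B_i\subseteq\Dist A_i$ determine a game form with action sets~$B_i$, obtained by restricting~$g$. In it, a strategy has the same effect as its barycentre has in~$g$. The restriction hence realizes every guarantee that has a witness with components in the~$B_i$, in particular every demand with empty team. Responses with team~$N$ are equivalent to guarantees. We put one witness for each of these demands into the~$B_i$.

If $n=1$, there are no further demands. If $n=2$, there remain responses with singleton teams, say $(\{1\},H)$. Since objectives are conjunctive, $H$ is a union of open half-spaces $f_1>0,\dots,f_m>0$. For every $x_2$, there are thus $a\in A_1$ and $l$ with $f_l(g(a,x_2))>0$. By the minimax theorem, there is a distribution $\lambda$ on pairs $(a,l)$ such that
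\[
 \sum_{a,l}\lambda(a,l)\,f_l(g(a,x_2))>0\qquad\text{for all }x_2.
\]
For each $l$ of positive probability, let $x^l\in\Dist A_1$ be the conditional distribution of~$a$ given~$l$. For every~$x_2$, one of the $x^l$ then satisfies $f_l(g(x^l,x_2))>0$. We add these at most $m$ strategies to~$B_1$, and treat responses of agent~$2$ symmetrically.

So polynomially many actions suffice. The outcome of each tuple of actions matters only through the numbers $d(b)$, $b\in V$. By Carath\'eodory's theorem, we can assume that its support has at most $|V|+1$ elements. Go through the exponentially many choices of action sets and supports. For each choice, realizability is expressed by a sentence of polynomial size over the ordered field of reals, of bounded degree and with prefix $\exists^*\forall^*\exists^*$. Such sentences are decidable in exponential time~\cite{Ren92}.
\end{proof}

\section{Undecidability}\label{sec:undecidable}

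We finally show that all remaining entries in the table of Section~\ref{sec:intro} are undecidable. The strategies of one agent will range over a triangle, and the responses of another will map this triangle into a simplicial complex. Lemma~\ref{lem:selection} ensures that this map can be taken to be continuous. Conversely, a scoring rule lets finite games approximate any continuous map.

\paragraph{Loops and fillings}
For a finite graph~$L$, which we identify with its set of vertices, let
\[
 \|L\|=\{y\in\Dist L\mid\text{the support of $y$ is a clique}\}
\]
be its clique complex. A \emph{loop instance} is a finite graph~$L$ with a chordless cycle, cut at three distinct vertices into paths $P_1,P_2,P_3$. The points of $\|L\|$ with support in~$P_k$ form an arc~$\|P_k\|$. Let $T=\Dist\{1,2,3\}$ be the triangle with corners $e_1,e_2,e_3$. A \emph{filling} is a continuous map $f\colon T\to\|L\|$ such that $f(t)\in\|P_k\|$ whenever $t_k=0$.

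\begin{lem}[Contractibility]\label{lem:loops}
It is $\Sigma^0_1$-hard to decide whether a loop instance has a filling.
\end{lem}
\begin{proof}
A filling maps each corner of~$T$ to the common endpoint of two of the arcs, and each side into the corresponding arc. Its restriction to the boundary is hence homotopic to the cycle. Conversely, a null-homotopy of the cycle gives a filling. So a filling exists iff the cycle is null-homotopic in~$\|L\|$.

By the Novikov--Boone theorem~\cite[Chapter~12]{Rot95}, there is a finitely presented group with $\Sigma^0_1$-complete word problem. Given a non-empty word, take the presentation complex and attach an annulus, along one of its boundary circles, to the loop that spells the word. Triangulate the result and subdivide barycentrically. The complex obtained is the clique complex of its $1$-skeleton, in which the free boundary circle is a chordless cycle. This cycle is null-homotopic iff the word represents the identity.
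\end{proof}

For a finite set $U$ and $0<\varepsilon<1/|U|$, define $\cut_\varepsilon\colon\Dist U\to\Dist U$ by letting $\cut_\varepsilon(y)_v$ be proportional to $\max(y_v-\varepsilon,0)$. This map is continuous, and $\cut_\varepsilon(y)$ has support $\{v\mid y_v>\varepsilon\}$.

\paragraph{The formulae}
Fix a loop instance and put $\varepsilon=1/(|L|+1)$. We use atoms $y_v$ for $v\in L$, and $p_k,p'_k,s_k$ for $k\in\{1,2,3\}$, as well as $s$ and~$c$. Let $\mathsf{one}$ state that exactly one $y_v$ holds. Put $\pi_k=p_k\land\bigwedge_{i\neq k}\neg p_i$, and define $\pi'_k$ likewise from the~$p'_i$.

For $n\ge2$, put $\mathsf{bad}=\bigvee_{i=1}^3\Pr(s_i)\le\frac12$, and let $\chi^\lor$ be the conjunction of
\begin{align}
 &\can\emptyset(\Pr(\mathsf{one})\ge1)\tag{D1}\\
 &\can{\{2\}}(\Pr(\pi_k)\ge1)&&(k=1,2,3)\tag{D2}\\
 &\neg\can{N\setminus\{1\}}(\mathsf{bad})\tag{D3}\\
 &\can\emptyset(\mathsf{bad}\lor\Pr(y_u)\le\varepsilon\lor\Pr(y_v)\le\varepsilon)&&(u\neq v\text{ non-adjacent})\tag{D4}\\
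 &\can\emptyset(\mathsf{bad}\lor\Pr(p_k)\ge\tfrac14\lor\Pr(y_v)\le\varepsilon)&&(k=1,2,3,\ v\notin P_k).\tag{D5}
\end{align}
For $n\ge3$, put $\delta_k=(c\land p_k)\lor(\neg c\land\neg p'_k)$ and $\mathsf{good}=\Pr(s)\ge\frac12\land\bigwedge_{k=1}^3\Pr(\delta_k)\ge\frac12$, and let $\chi^\land$ be the conjunction of
\begin{align}
 &\can\emptyset(\Pr(\mathsf{one})\ge1\land\Pr(c)\ge\tfrac12\land\Pr(c)\le\tfrac12)\tag{C1}\\
 &\can{\{2\}}(\Pr(\pi_k)\ge1)\land\can{\{3\}}(\Pr(\pi'_k)\ge1)&&(k=1,2,3)\tag{C2}\\
 &\neg\can{N\setminus\{1\}}(\Pr(s)\le\tfrac12)\tag{C3}\\
 &\neg\can N(\mathsf{good}\land\Pr(y_u)\ge\varepsilon\land\Pr(y_v)\ge\varepsilon)&&(u\neq v\text{ non-adjacent})\tag{C4}\\
 &\neg\can N(\mathsf{good}\land\Pr(p_k)\le0\land\Pr(y_v)\ge\varepsilon)&&(k=1,2,3,\ v\notin P_k).\tag{C5}
\end{align}
The objectives in $\chi^\lor$ are disjunctions of at most five thresholds. Those in $\chi^\land$ are conjunctions of at most six.

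\begin{lem}[From games to fillings]\label{lem:game-to-filling}
If $\chi^\lor$ or $\chi^\land$ is satisfiable, then there is a filling.
\end{lem}
\begin{proof}
We work in the game form of a state that satisfies the formula, and construct a profile $x(t)$ that depends continuously on $t\in T$. Let $\xi_1,\xi_2,\xi_3$ be witnesses of agent~$2$ for (D2) or (C2), respectively, and let agent~$2$ play $\sum_kt_k\xi_k$. In the case of~$\chi^\land$, let agent~$3$ likewise play $\sum_kt_k\xi'_k$, where the $\xi'_k$ are its witnesses for~(C2). Fix arbitrary strategies for all further agents except agent~$1$. Whatever agent~$1$ does, we have $\Pr(p_k)=t_k$.

In the case of $\chi^\lor$, consider the pairs $(t,x_1)$ at which $\mathsf{bad}$ fails. They form an open set with convex sections, which are non-empty by~(D3). Lemma~\ref{lem:selection} provides a continuous choice $x_1(t)$ such that $\mathsf{bad}$ fails at every~$x(t)$.

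In the case of $\chi^\land$, we similarly obtain from (C3) a continuous choice such that $\Pr(s)>\frac12$ at every~$x(t)$. When agents $2$ and~$3$ play $\xi_i$ and~$\xi'_{i'}$, the atoms $p_k$ and $p'_k$ are almost surely determined, and $\Pr(c)=\frac12$ by~(C1). Hence $\Pr(\delta_k)=\frac12[i=k]+\frac12[i'\neq k]$, where brackets denote truth values. Averaging with weights $t_it_{i'}$ shows that $\Pr(\delta_k)=\frac12$ at~$x(t)$. So $\mathsf{good}$ holds at every~$x(t)$.

In both cases, let $y(t)$ be the vector of the probabilities $\Pr(y_v)$ at~$x(t)$. By (D1) or (C1), $y(t)\in\Dist L$. By (D4) or (C4), the set $\{v\mid y(t)_v>\varepsilon\}$ is a clique. By (D5) or (C5), it is contained in~$P_k$ if $t_k=0$. Therefore, $t\mapsto\cut_\varepsilon(y(t))$ is a filling.
\end{proof}

\begin{lem}[From fillings to games]\label{lem:filling-to-game}
If there is a filling, then $\chi^\lor$ (for $n\ge2$) and $\chi^\land$ (for $n\ge3$) are satisfiable.
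\end{lem}
\begin{proof}
Precomposing a filling with $\cut_{1/4}\colon T\to T$, we obtain a filling~$f$ such that
\begin{equation}\label{eq:collar}
 f(t)\in\|P_k\|\qquad\text{whenever }t_k\le\tfrac14.
\end{equation}
Write $|\cdot|$ for the Euclidean norm. By uniform continuity, there is $r\in(0,1]$ such that $|q-t|\le r$ implies $|f(q)_v-f(t)_v|\le\varepsilon/2$ for all~$v$. Put $\tau=\varepsilon r^2/4$. If $t\in T$ and $q$ is a random point of~$T$ with $\Exp|q-t|^2\le\tau$, then $\Pr(|q-t|>r)\le\varepsilon/4$ by Markov's inequality. Hence $\Exp f(q)_v<f(t)_v+\varepsilon$, and in particular
\begin{equation}\label{eq:local}
 \Exp|q-t|^2\le\tau\quad\text{and}\quad\Exp f(q)_v\ge\varepsilon\qquad\text{imply}\qquad f(t)_v>0.
\end{equation}
For $q,t,t'\in T$, define the \emph{score}
\[
 \sigma(q,t,t')=\frac12+\frac{\tau-(q-t)\cdot(q-t')}6.
\]
Since $T$ has diameter~$\sqrt2$, the score lies in $[0,1]$. It is affine in each of $t$ and~$t'$. Choose a finite set $Q\subseteq T$ such that every $t\in T$ is within distance $\tau/2$ of some $q_t\in Q$. We then have
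\begin{align}
 &\sigma(q_t,t,t')>\tfrac12\quad\text{for all }t,t'\in T,\label{eq:respond}\\
 &\Exp\sigma(q,t,t)\ge\tfrac12\quad\text{iff}\quad\Exp|q-t|^2\le\tau.\label{eq:score}
\end{align}

Our models consist of a root and one absorbing state for each valuation of the atoms in the formula. At the root, agent~$1$ chooses $q\in Q$, and agent~$2$ chooses $k\in\{1,2,3\}$. The valuation of the next state makes $\pi_k$ true. It also makes exactly one $y_v$ true, with $v$ drawn from~$f(q)$. A strategy of agent~$1$ is thus a random point $q\in Q$, and a strategy of agent~$2$ is a point $t\in T$. We have $\Pr(y_v)=\Exp f(q)_v$ and $\Pr(p_k)=t_k$. The remaining atoms are drawn independently, as follows.

\emph{The formula $\chi^\lor$:} All other agents have a single action, and $s_i$ is made true with probability $\sigma(q,e_k,e_i)$. Then (D1) and (D2) hold. At a mixed profile, we have $\Pr(s_i)=\Exp\sigma(q,t,e_i)$, so (D3) holds by~\eqref{eq:respond}. If $\mathsf{bad}$ fails, then
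\[
 \Exp\sigma(q,t,t)=\sum_it_i\Pr(s_i)>\tfrac12.
\]
By \eqref{eq:score} and~\eqref{eq:local}, every $v$ with $\Pr(y_v)\ge\varepsilon$ then lies in the support of~$f(t)$. This support is a clique, which proves~(D4). By~\eqref{eq:collar}, it is contained in~$P_k$ if $\Pr(p_k)<\frac14$, which proves~(D5).

\emph{The formula $\chi^\land$:} Agent~$3$ chooses $k'\in\{1,2,3\}$, which makes $\pi'_{k'}$ true, and all further agents have a single action. The atom $c$ is decided by a fair coin, and $s$ is made true with probability $\sigma(q,e_k,e_{k'})$. Then (C1) and (C2) hold. If agent~$3$ plays $t'\in T$, then $\Pr(s)=\Exp\sigma(q,t,t')$, so (C3) holds by~\eqref{eq:respond}. Moreover, $\Pr(\delta_k)=(t_k+1-t'_k)/2$. Thus, $\mathsf{good}$ implies $t_k\ge t'_k$ for all~$k$, hence $t=t'$, and hence $\Exp\sigma(q,t,t)\ge\frac12$. We obtain (C4) and (C5) as in the previous case.
\end{proof}

\begin{thm}[Undecidability]\label{thm:undecidable}
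Satisfiability is $\Sigma^0_1$-complete
\begin{enumerate}
\item for disjunctive objectives, and for arbitrary objectives, whenever $n\ge2$;
\item for conjunctive objectives whenever $n\ge3$.
\end{enumerate}
Hardness holds already for fixpoint-free formulae of modal depth one whose objectives consist of at most six thresholds.
\end{thm}
\begin{proof}
Hardness is by Lemmas~\ref{lem:loops}, \ref{lem:game-to-filling}, and~\ref{lem:filling-to-game}. For membership, recall from Theorem~\ref{thm:hs} that finitely many states suffice. Enumerate the finite state sets, valuations of the relevant atoms, and action sets. Along with them, enumerate the tables that specify at which states each modality of the formula holds of each tuple of sets of states. Such a table determines the extension of the formula. Whether it is induced by some choice of transition probabilities is a first-order statement about the reals, and hence decidable.
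\end{proof}

\begin{cor}[Number of actions]
In each case of Theorem~\ref{thm:undecidable}, the one-step satisfiability problem is undecidable, and there is no computable bound on the number of actions needed to satisfy a satisfiable one-step pair.
\end{cor}
\begin{proof}
The formulae $\chi^\lor$ and $\chi^\land$ are conjunctions of modalities applied to propositional arguments. Introduce a variable for each occurrence of an argument, and let $\Theta$ consist of the combinations of truth values that valuations of the atoms induce. This gives an equisatisfiable one-step pair. For given action sets, satisfiability of a one-step pair is a first-order statement about the reals, so a computable bound would make the problem decidable.
\end{proof}

\begin{rem}[Convexity]
In $\chi^\lor$, the only demands that violate the hypotheses of Theorem~\ref{thm:realizability} are (D4) and (D5), which have empty teams. Admitting non-convex targets just for the empty coalition thus already rules out any effective criterion for realizability.
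\end{rem}

\section{Conclusion}\label{sec:conclusion}

We have characterized, up to limits, the values that coalitions of independently randomizing agents can have in finite games. The only law beyond quantitative playability is the inequality supplied by Nash's theorem. Combined with the generic algorithm of Hausmann and Schr\"oder, the underlying realizability criterion places the $\mu$-calculus of concurrent stochastic games with linear objectives in \ExpTime. With compound objectives, the one-step logic expresses contractibility of loops and is undecidable, from two agents on for disjunctions and from three agents on for conjunctions. It remains open whether Theorem~\ref{thm:strict} holds without its restriction on coalitions of size $n-1$, and how many thresholds per objective are needed for undecidability.

\end{document}
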